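\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\real}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\quat}{\mathbf H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\hs}{{*}}

\begin{document}

\title[CGC surfaces in $\SSS^3$ via the product rule]
{Constant Gaussian curvature surfaces in the 3-sphere via the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brander, Inoguchi and Kobayashi proved that a surface in $\SSS^3$ with Gauss
curvature $K<1$ has constant curvature exactly when its normal Gauss map is
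Lorentz harmonic for the second fundamental form. We give a short proof that
needs no moving frame, no special coordinates and no separate treatment of flat
points. The normal Gauss map is a product of two quaternions, and the Hodge star
of the second fundamental form exchanges, up to scalar factors, the two terms of
its differential. One exterior derivative then gives the tension field. The same
proof works for $K>1$, and the same identity yields the loop group formulation.
\end{abstract}

\maketitle

\section*{Introduction}

Curvature conditions on a surface can often be read off from its Gauss map. In
Euclidean space $\mathbb E^3$, the Gauss map is harmonic for the first
fundamental form exactly when the mean curvature is constant \cite{RV}. For a
negatively curved surface, it is harmonic for the second fundamental form exactly
when the Gauss curvature is constant; see \cite[\S 1.2]{Bu}.

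For a surface $f$ in the group $\SSS^3$ of unit quaternions, with unit normal
$n$, the second statement has an analogue for the \emph{normal Gauss map}
$\nu=f^{-1}n=\bar f n$.

\begin{theorem*}[{\cite[Theorem 3.1]{BIK}}]
A connected surface immersed in $\SSS^3$ with Gauss curvature $K<1$ has constant
$K$ if and only if $\nu$ is Lorentz harmonic for the conformal structure of the
second fundamental form.
\end{theorem*}

This result is what makes loop group methods available for these surfaces. Our
purpose is to prove it more simply. Write $K=1-\rho^2$, and let $*$ be the Hodge
star of the second fundamental form. The proof rests on the pair of formulas
\[
\dd\nu=(\dd\bar f)\,n+\bar f\,\dd n,
\qquad
\hs\dd\nu=\rho\,(\dd\bar f)\,n+\rho^{-1}\bar f\,\dd n .
\]
The first is the product rule and the second is linear algebra. The exterior
derivatives of $(\dd\bar f)\,n$ and $\bar f\,\dd n$ have no component tangent to
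$\SSS^2$, so only $\dd\rho$ contributes to the tension field of $\nu$.

\subsection{Outline of this article}
Sections \ref{sc:prelim} and \ref{sc:surfaces} fix notation and identify the
Hodge star. The theorem is proved in Section \ref{sc:RV}. The only facts of
surface theory used are the symmetry of the shape operator $S$ and the Gauss
equation $K=1+\det S$. Section \ref{sc:loop}, on which the theorem does not
depend, recovers the loop group formulation of \cite{BIK}.

\subsection{Example}
The mechanism is already visible on the Clifford torus. With $e_1,e_2,e_3$ the
quaternion units, take $f=\exp(ue_1)\exp(ve_2)$ and
$n=\exp(ue_1)\,e_3\exp(ve_2)$. Then $n_u=-f_v$ and $n_v=-f_u$, so the second
fundamental form is $2\,\dd u\,\dd v$ and $\rho=1$. One finds
\[
\bar f n_u=-\bar f_u n,\qquad \bar f n_v=\bar f_v n .
\]
Thus the two terms of $\dd\nu$ are opposite along one null direction and equal
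along the other. On a general surface the ratios $\mp1$ become $\mp\rho$.

\subsection{Comparison with other methods}
The proof in \cite[\S\S 2.4, 3.1, 3.2]{BIK} takes asymptotic coordinates, builds
an $SU(2)\times SU(2)$ frame from the angle between them, and computes its
Maurer--Cartan form. It then differentiates $\nu$ twice in this frame and
substitutes the Codazzi equations to reach a $2\times2$ linear system. The flat
case is handled separately.

Bravo-Gadea has recently proved analogues in anti-de Sitter space. His argument
for spacelike surfaces \cite[\S 5]{BG1} dispenses with the angle. It still uses
null coordinates, a frame and the split Maurer--Cartan equations, and it proves
the two implications by separate computations, each with an exceptional case. His
theorem for timelike surfaces \cite[Theorem 4.4]{BG2} assumes that $\nu$ is an
immersion, which excludes zeros of $K$. For surfaces in $\SSS^3$ with $K>1$, the
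corresponding theorem is due to Folha and Pe\~nafiel \cite{FP}, who work with a
conformal parameter for the second fundamental form.

The closest relative of our argument, and its model, is the classical Euclidean
proof by cross-differentiation of Lelieuvre's formulas, as presented by Burstall
\cite[\S\S 1.2, 1.4]{Bu}. That proof uses asymptotic coordinates and the fact
that the Gauss map is an immersion, which fails in $\SSS^3$ wherever $K=0$. Two
further ingredients are known. Let $J$ denote rotation by a right angle. The
expression of the differential of a translated Gauss map through $S\pm J$ is
familiar in anti-de Sitter geometry \cite[Proposition 6.3.7]{BoSe}. The
description of the second conformal structure by $JS$ belongs to the theory of
Gauss lifts as pseudoholomorphic curves, which goes back to Labourie; see Smith
\cite{Sm1,Sm2}.

What we add is the observation that $*$ exchanges the two terms of the product
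rule, together with the resulting formula \eqref{tension}. That formula gives
both implications at once and holds at every point. The Codazzi equations are
never written down: their role is played by $\dd(\dd n)=0$.

\section{Preliminaries}\label{sc:prelim}

\subsection{The $3$-sphere and the quaternions}
Identify $\mathbb E^4$ with the quaternions $\quat$, with orthonormal basis
$1,e_1,e_2,e_3$ and $e_1e_2=e_3$. Then $\SSS^3\cong SU(2)$ is the group of unit
quaternions, and multiplication by any of its elements is an isometry of $\quat$.
Imaginary quaternions multiply by $xy=-\langle x,y\rangle+x\times y$.

Let $\SSS^2$ be the sphere of imaginary unit quaternions. Its tangent plane at
$\nu$ is $T_\nu=\{1,\nu\}^\perp$, and we write $q^\top$ for the orthogonal
projection of $q\in\quat$ to $T_\nu$. For $x,y\in T_\nu$ the vector $x\times y$
is a multiple of $\nu$, so
\begin{equation}\label{algebra}
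\nu x=-x\nu=\nu\times x,\qquad (xy)^\top=0 .
\end{equation}
For $\quat$-valued $1$-forms we put
$(\theta\wedge\eta)(X,Y)=\theta(X)\eta(Y)-\theta(Y)\eta(X)$.

\subsection{Lorentz harmonic maps}
On a Lorentz surface $M$, let $P$ be the endomorphism of $TM$ equal to $-1$ on
one null line and to $+1$ on the other. The Hodge star on $1$-forms is
$\hs\theta=\theta\circ P$; the choice of sign is immaterial. Since $P^2=1$ and
$\operatorname{tr}P=0$,
\begin{equation}\label{star}
\hs\hs\theta=\theta,\qquad \theta\wedge\hs\eta=-(\hs\theta)\wedge\eta .
\end{equation}
A map $\nu:M\to\SSS^2$ is \emph{Lorentz harmonic} if $(\dd\hs\dd\nu)^\top=0$. In
null coordinates with $\hs\dd u=-\dd u$ and $\hs\dd v=\dd v$ we have
$\dd\hs\dd\nu=2\nu_{uv}\,\dd u\wedge\dd v$. So this is the condition used in
\cite{BIK}, that $\nu_{uv}$ be a multiple of $\nu$.

\section{Surface theory in $\SSS^3$}\label{sc:surfaces}

\subsection{The normal Gauss map}
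Let $f:M\to\SSS^3$ be a smooth immersion of a connected surface, with unit normal
$n$. (A local choice of $n$ suffices for the theorem.) The shape operator, second
fundamental form and Gauss curvature satisfy
\[
\dd n=-\dd f\circ S,\qquad \II(X,Y)=\langle SX,Y\rangle,\qquad K=1+\det S .
\]
Left multiplication by $\bar f$ carries $f$ and $n$ to $1$ and $\nu=\bar fn$.
Hence $\nu$ takes values in $\SSS^2$, and $\omega=\bar f\,\dd f$ maps each
tangent plane of $M$ isometrically onto $T_\nu$. In particular
$(\dd\bar f)f=\bar\omega=-\omega$. By \eqref{algebra}, the equation
\[
\omega\circ J=\nu\,\omega
\]
defines a rotation $J$ of $TM$ through a right angle.

\subsection{The second conformal structure}
Suppose that $K<1$, and put $\rho=\sqrt{1-K}>0$. As $J$ is skew and $S$ is
symmetric, $JS$ has trace zero. Its determinant is $-\rho^2$, so its eigenvalues
are $\pm\rho$. If $JSX=\pm\rho X$, then $SX=\mp\rho JX$ is orthogonal to $X$,
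that is, $\II(X,X)=0$. The eigenlines of $JS$ are therefore the null lines of
$\II$, and the Hodge star of $\II$ is
\begin{equation}\label{hodge}
\hs\theta=\rho^{-1}\,\theta\circ JS .
\end{equation}

\section{The Ruh--Vilms property}\label{sc:RV}

\subsection{The product rule}
We have $\dd\nu=\alpha+\beta$, where
\[
\alpha=(\dd\bar f)\,n=-\omega\nu=\omega\circ J,
\qquad
\beta=\bar f\,\dd n=-\omega\circ S .
\]
Both forms take values in $T_\nu$, and $\alpha$ is injective at every point.
Since $J^2=-1$ we have $\beta=\alpha\circ JS$, which by \eqref{hodge} says that
\begin{equation}\label{key}
\beta=\rho\,\hs\alpha .
\end{equation}
Moreover
$\dd\beta=-\dd\alpha=\dd\bar f\wedge\dd n=(\dd\bar f)f\wedge\bar f\,\dd n
=-\omega\wedge\beta$.
This is a product of two $T_\nu$-valued forms, so \eqref{algebra} gives
\begin{equation}\label{closed}
(\dd\alpha)^\top=(\dd\beta)^\top=0 .
\end{equation}

\subsection{The tension field}
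By \eqref{key}, $\hs\dd\nu=\rho\,\alpha+\rho^{-1}\beta$. Differentiating, and
using \eqref{closed}, \eqref{key} and \eqref{star} in turn, we obtain
\begin{equation}\label{tension}
(\dd\hs\dd\nu)^\top
=\dd\rho\wedge(\alpha-\rho^{-2}\beta)
=\dd\rho\wedge(\alpha-\rho^{-1}\hs\alpha)
=(\dd\rho+\rho^{-1}\hs\dd\rho)\wedge\alpha .
\end{equation}
Because $\alpha$ is injective, its wedge product with a scalar $1$-form vanishes
only if that $1$-form does. Hence $\nu$ is Lorentz harmonic if and only if
\begin{equation}\label{eigen}
\hs\dd\rho=-\rho\,\dd\rho .
\end{equation}
This holds if $K$ is constant. Conversely, applying $*$ to \eqref{eigen} gives
$\dd\rho=\rho^2\dd\rho$, that is, $K\,\dd\rho=0$. Then
$\dd(K^2)=-4\rho K\,\dd\rho=0$. As $M$ is connected, $K^2$ is constant, and by
continuity so is $K$. We have proved the following.

\begin{theorem}\label{thm:main}
For an immersion $f$ of a connected surface into $\SSS^3$ with $K<1$, the normal
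Gauss map $\nu=f^{-1}n$ is Lorentz harmonic for the conformal structure of $\II$
if and only if $K$ is constant. \qed
\end{theorem}

Under the standard identification of the Grassmannian of oriented $2$-planes in
$\mathbb E^4$ with the Riemannian product $\SSS^2\times\SSS^2$, the
\emph{Lagrangian Gauss map} $f\wedge n$ becomes $L=(n\bar f,\bar fn)$. So we also
recover \cite[Corollary 3.1]{BIK}.

\begin{corollary}
Under the same hypotheses, $L$ is Lorentz harmonic for the conformal structure of
$\II$ if and only if $K$ is constant.
\end{corollary}

\begin{proof}
Conjugation is an isometry of $\quat$, so the immersion $\bar f$ with normal
$\bar n$ has the same fundamental forms as $f$. Its normal Gauss map is
$f\bar n=-n\bar f$. Thus Theorem \ref{thm:main} applies to both components of
$L$.
\end{proof}

\begin{remark}
If $K>1$, take $\rho=\sqrt{-1}\,\sqrt{K-1}$ and extend all forms complex
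linearly, with $\sqrt{-1}$ commuting with $\quat$. The endomorphism
$JS/\sqrt{K-1}$ has square $-1$ and satisfies $\II(X,JSX)=0$, so it is a complex
structure compatible with the definite form $\II$. The operator \eqref{hodge} is
then a constant multiple of the Hodge star of $\II$, and it still satisfies
\eqref{star}. The proof of Theorem \ref{thm:main} applies unchanged, and gives
the theorem of \cite{FP}: $\nu$ is harmonic for $\II$ if and only if $K$ is
constant.
\end{remark}

\section{The loop group formulation}\label{sc:loop}

For completeness we derive the representation of \cite[\S 3.3]{BIK}. The
statement and the plan of the proof are taken from there. The difference is that
\eqref{key} supplies the Maurer--Cartan form of the frame directly.

\subsection{Admissible frames}
Let $D$ be a simply connected domain in the $(u,v)$-plane, and put
$\mathfrak k=\real e_3$ and $\mathfrak p=\real e_1+\real e_2$.

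\begin{definition}
A \emph{regular admissible frame} is a family of maps $F_\lambda:D\to\SSS^3$,
$\lambda\in\real\setminus\{0\}$, such that $\bar F_\lambda\,\dd F_\lambda$ equals
\begin{equation}\label{admissible}
\theta^\lambda=\theta_0+\lambda B_1\,\dd u+\lambda^{-1}B_{-1}\,\dd v,
\end{equation}
where $\theta_0$ is a $\mathfrak k$-valued $1$-form and
$B_1,B_{-1}:D\to\mathfrak p$ are everywhere linearly independent.
\end{definition}

When $F_\lambda=1$ at a base point, the family extends holomorphically to
$\lambda\in\mathbb C\setminus\{0\}$ and is a map into the twisted loop group used
in \cite{BIK}. For the construction of such frames by the generalized d'Alembert
method, see \cite{To,BrSv}.

\subsection{The projection formula}

\begin{proposition}
\textup{(1)} Let $F_\lambda$ be a regular admissible frame, let
$\mu\in\real\setminus\{0,1\}$, and put $r=(\mu+1)/(\mu-1)$. Then
$f=F_\mu\bar F_1$ is an immersion of constant curvature $1-r^2$. It has unit
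normal $n=F_\mu e_3\bar F_1$ and fundamental forms
\[
\mathrm I=\bigl|(\mu-1)B_1\,\dd u+(\mu^{-1}-1)B_{-1}\,\dd v\bigr|^2,
\qquad
\II=2(\mu^{-1}-\mu)\langle e_3B_1,B_{-1}\rangle\,\dd u\,\dd v .
\]
\textup{(2)} Every immersion $f:D\to\SSS^3$ of constant curvature $K<1$,
$K\ne0$, with asymptotic coordinates $(u,v)$ arises in this way, up to an
isometry of $\SSS^3$ and an interchange of $u$ and $v$.
\end{proposition}

\begin{proof}
(1) Write $F=F_1$ and $G=F_\mu$. Then $\dd f=G(\theta^\mu-\theta^1)\bar F$ and
$\dd n=G(\theta^\mu e_3-e_3\theta^1)\bar F$. Since $e_3$ commutes with
$\mathfrak k$ and anticommutes with $\mathfrak p$,
\begin{align*}
f_u&=(\mu-1)\,GB_1\bar F, & n_u&=-(\mu+1)\,Ge_3B_1\bar F,\\
f_v&=(\mu^{-1}-1)\,GB_{-1}\bar F, & n_v&=-(\mu^{-1}+1)\,Ge_3B_{-1}\bar F .
\end{align*}
The map $x\mapsto Gx\bar F$ is an isometry of $\quat$, so $f$ is an immersion
with normal $n$ and the stated fundamental forms. Under this isometry $J$
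corresponds to left multiplication by $e_3$ on $\mathfrak p$. Hence
$S\partial_u=rJ\partial_u$ and $S\partial_v=-rJ\partial_v$, and
$K=1+\det(JS)=1-r^2$.

(2) Arrange that $f=1$ and $n=e_3$ at a point $p_0$, and order the coordinates so
that $\hs\dd u=-\dd u$ and $\hs\dd v=\dd v$. As $D$ is contractible, $\nu$ lifts
through the Hopf fibration: $\nu=Fe_3\bar F$ with $F(p_0)=1$. Define $\theta_0$
and $B_{\pm1}$, and so $\theta^\lambda$, by $\bar F\,\dd F=\theta^1$. Then
\[
\dd\nu=-2\nu\,F(B_1\,\dd u+B_{-1}\,\dd v)\bar F,
\]
whereas \eqref{key} gives $\dd\nu=\nu(\omega+\rho\,\hs\omega)$. Comparing,
\[
2B_1=(\rho-1)\,\bar F\omega(\partial_u)F,\qquad
2B_{-1}=-(\rho+1)\,\bar F\omega(\partial_v)F .
\]
These are linearly independent because $\rho\neq1$. The map $G=fF$ satisfies
\[
\bar G\,\dd G=\theta^1+\bar F\omega F=\theta^\mu,
\qquad \mu=\frac{\rho+1}{\rho-1}.
\]
Now
$\dd\theta^\lambda+\theta^\lambda\wedge\theta^\lambda
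=C_0+\lambda C_1+\lambda^{-1}C_{-1}$,
where $C_0$ is $\mathfrak k$-valued and $C_{\pm1}$ are $\mathfrak p$-valued. This
expression vanishes at $\lambda=1$ and at $\lambda=\mu$, and $\mu^2\neq1$.
Therefore $C_0=C_1=C_{-1}=0$, and we can solve
$\bar F_\lambda\,\dd F_\lambda=\theta^\lambda$ with $F_\lambda(p_0)=1$ for every
$\lambda$. By uniqueness $F_1=F$ and $F_\mu=G$, so $f=F_\mu\bar F_1$.
\end{proof}

Since $1-r^2=-4\mu/(\mu-1)^2$, a single frame gives surfaces with $K<0$ for
$\mu>0$, $\mu\ne1$, and surfaces with $0<K<1$ for $\mu<0$, $\mu\ne-1$. This is
the correspondence between the two curvature ranges found in \cite{BIK}.

\end{document}
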